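\documentclass[twocolumn,amsmath,amssymb,aps,pra,floatfix]{revtex4-2}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon_0}

\begin{document}

\title{Emergent $s$-wave interactions bind quasi-two-dimensional fermions into clusters of every size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-polarized fermions in a planar trap acquire $s$-wave interactions and form $s$-wave dimers when they carry transverse orbital excitations. We show that binding does not stop at the dimer. For the resonant Hamiltonian that describes this regime to leading order in the ratio of interaction range to confinement length, we prove that every atom number $N\geq3$ has infinitely many bound states below the lowest breakup threshold, at every detuning. The reason is that pair association reaches farther in the transverse phase space than Pauli exchange does. We also classify all trimers. They exist precisely when the number of relative orbital quanta is odd and at least three, and their binding energies fall doubly exponentially with that number. In the halo limit the lowest trimer has more than $3.6$ times the binding energy of the dimer. A trimer also survives the anharmonicity of an optical lattice.
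\end{abstract}
\maketitle

{\em Introduction.}
Pauli exclusion usually keeps fermions with contact interactions from forming anything larger than a pair. In a two-dimensional (2D) two-component mixture, a dimer binds a third atom only above a mass ratio of $3.33$ \cite{Pricoupenko,Ngampruetikorn}, and larger clusters also rely on mass imbalance \cite{LevinsenParish,ShiCui}. Attractive 2D bosons, in contrast, form universal trimers and droplets \cite{Bruch,Hammer}. For spin-polarized fermions, trimers are predicted near a $p$-wave resonance, both in three dimensions (3D) \cite{Lasinio,ChenGreene} and in 2D \cite{Nishida}.

Orbital excitation opens another channel. Two identical fermions whose transverse wave function is antisymmetric can collide with even symmetry in the unconfined directions. This emergent $s$-wave interaction was first seen in waveguides \cite{Jackson}. Dale {\em et al.} \cite{Dale} observed it in a quasi-2D (q2D) gas of $^{40}$K, associated the corresponding dimers, and raised the question of few-body states in this setting. The two-body problem was solved by Maki {\em et al.} \cite{Maki}. Related work has examined the dimensional crossover of a $p$-wave resonance \cite{Yu}, and clustering in one-dimensional models with coexisting $s$- and $p$-wave couplings \cite{Guo}. To our knowledge, no emergent $s$-wave bound state beyond the dimer has been established in q2D.

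If the two lowest orbitals are regarded as a pseudospin, one expects no such state. That picture omits the rest of the oscillator ladder, whose effect can be seen from two clusters oscillating against each other across the plane. To exchange two atoms, each must cross the full distance between the clusters in phase space. To form a resonant pair, each need only go halfway. Oscillator overlaps are Gaussian in this distance, so the attraction from pairing outlasts exchange, even though it enters at second order. In 2D an arbitrarily weak net attraction binds \cite{Simon}. The outcome is reminiscent of the infinite series of negative-ion states in a magnetic field \cite{Avron}, although no long-range force is present here.

We first set up the resonant Hamiltonian. We then show that it binds any number of atoms, determine its trimer spectrum, and estimate the experimental scales. Full proofs are in the Supplemental Material (SM).

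{\em Resonant Hamiltonian.}
We set $\hbar=m=1$. The confinement along $z$ has frequency $\omega_\perp$ and relative oscillator length $a_\perp=(2/\omega_\perp)^{1/2}$. Near a $p$-wave resonance, two atoms convert into a compact molecule with an amplitude proportional to the gradient of their relative wave function at contact. For the molecule oriented along $z$ the gradient acts on the orbital, which leaves a contact coupling in the plane. We tune this molecule close to the threshold of the first excited relative orbital. To leading order in $R_\mathrm{3D}/a_\perp$, where $R_\mathrm{3D}$ is the $p$-wave effective range, the T-matrix in Eqs.~(32)--(34) of Ref.~\cite{Maki} reads
\be \label{eq:T}
\frac{4\pi}{T(E)}=\ln\frac{U_s}{-E}+\frac{E+U_s}{\eps},\quad
\eps=\frac{3R_\mathrm{3D}}{\sqrt\pi\,a_\perp}\,\omega_\perp .
\ee
Here $U_s>0$ is the dimer binding energy, which parametrizes the detuning. Since $\eps\ll\omega_\perp$, both halo dimers ($U_s\ll\eps$) and compact dimers ($U_s\gg\eps$) fit within the q2D window $U_s\ll\omega_\perp$.

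In this window only the first excited relative orbital is resonant, whatever the center-of-mass (CM) orbital of the pair. Let $P_{ij}$ project atoms $i$ and $j$ onto it. Keeping the resonant coupling gives
\be \label{eq:H}
H_N=K+\nu_\Lambda n_\mathrm{mol}+\sum_{i<j}\big(A_{ij}+A_{ij}^\dagger\big).
\ee
A state has one component for each choice of disjoint pairs that have become molecules, and it is antisymmetric under relabeling of the atoms. Molecule $(ij)$ is a point particle of mass 2 in the plane, with its orbital state in the range of $P_{ij}$. The operator $K$ is the in-plane kinetic energy, and $n_\mathrm{mol}$ counts molecules. The operator $A_{ij}$ converts the unpaired atoms $i,j$ into a molecule of momentum $\bm Q$:
\be
A_{ij}\psi=g\!\int\!\frac{d^2k}{(2\pi)^2}\,e^{-k^2/\Lambda^2}P_{ij}\,
\psi\big(\tfrac{\bm Q}{2}+\bm k,\tfrac{\bm Q}{2}-\bm k\big).
\ee
With $g^2=4\pi\eps$ and
$\nu_\Lambda=-U_s+\eps\int_0^\infty dx\,e^{-2x/\Lambda^2}/(x+U_s)$,
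the limit $\Lambda\to\infty$ reproduces Eq.~\eqref{eq:T}. This limit exists for all $N$ (SM, Sec.~A), and we take it throughout.

The total CM separates. We put it at rest in the plane and in its orbital ground state. The number $L$ of remaining orbital quanta is conserved, and energies are measured from $(L+N/2)\omega_\perp$.

{\em Clusters of every size.}
Let $E_N$ be the bottom of the spectrum of $H_N$ over all $L$, so that $E_1=0$ and $E_2=-U_s$. The lowest breakup threshold is
\be
\Sigma_N=\min_{0<M<N}\,(E_M+E_{N-M}).
\ee

{\bf Theorem 1.} {\em For all $\eps,U_s>0$ and all $N\geq3$, there are infinitely many $L$ for which $H_N$ has a bound state strictly below $\Sigma_N$.}

The proof (SM, Sec.~B) is an induction on $N$. We take the two clusters that realize $\Sigma_N$ and put their relative transverse motion in a coherent state of amplitude $\alpha$. A variational argument gives binding if an exchange term $W$ is smaller than an association term $S$. With $s=1/M+1/(N-M)$, we find at large $\alpha$
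\be \label{eq:WS}
|W|\leq \mathrm{poly}(\alpha)\,e^{(1-s)\alpha^2},\quad
S\geq c\,e^{(1-s/2)\alpha^2},
\ee
where $c>0$ and the coherent state has squared norm $e^{\alpha^2}$. Association therefore always wins, whatever the internal structure of the clusters. In particular $E_4<-2U_s$, so four atoms can lie below two separated dimers.

{\em Trimer spectrum.}
We represent the orbital $|n\rangle$ of atom $i$ by $z_i^n/\sqrt{n!}$, and define $\xi=(z_1-z_2)/\sqrt2$ and $\zeta=(z_1+z_2-2z_3)/\sqrt6$. For $L\geq1$, the component with molecule $(12)$ must have the form $f(\bm p_3)\,\xi\zeta^{L-1}/\sqrt{(L-1)!}$. The other two molecular components are its cyclic permutations.

A cyclic permutation rotates $(\xi,\zeta)$ by $\theta=2\pi/3$. The overlap between two of these orbital states is thus the coefficient of $\xi\zeta^{L-1}$ in
$(\xi\cos\theta+\zeta\sin\theta)(\zeta\cos\theta-\xi\sin\theta)^{L-1}$.
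Twice this overlap is
\be \label{eq:lambda}
\lambda_L=(3L-4)\left(-\tfrac12\right)^{L-1},
\ee
or $-1,-1,\frac54,-1,\frac{11}{16},-\frac{7}{16},\ldots$ for $L=1,2,\ldots$. This algebra is familiar from the lowest Landau level, where $P_{ij}$ is a Haldane pseudopotential \cite{Haldane}, and from confined bosons \cite{Levinsen2014}.

At energy $-U$, the three-atom component is $-g/(K+U)$ times the sum of the three molecular ones. Eliminating it gives an equation of Skorniakov--Ter-Martirosian type \cite{STM}:
\begin{multline} \label{eq:STM}
\left[\ln\frac{U+\frac34p^2}{U_s}+\frac{U+\frac34p^2-U_s}{\eps}\right]f(\bm p)\\
=\frac{\lambda_L}{\pi}\int\frac{d^2q\,f(\bm q)}{U+p^2+q^2+\bm p\cdot\bm q}.
\end{multline}
Spin-$\frac12$ fermions obey this equation with $\lambda=-1$, and identical bosons with $\lambda=2$. The pseudospin picture is therefore right for $L=1,2$, but exchange becomes attractive at $L=3$. Writing $\rho=U_s/\eps$, we obtain the complete count (SM, Sec.~C).

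{\bf Theorem 2.} {\em There is no trimer below $-U_s$ for $L=1$ or even $L$. There is exactly one for each odd $L\geq5$. For $L=3$ there are exactly two if $\rho<\rho_c$ and exactly one otherwise, where $0<\rho_c\leq\frac14$. All have zero in-plane angular momentum. For odd $L\geq3$ and $\gamma=\lambda_L/(1+\rho)\to0$,
\be \label{eq:tower}
\frac{U-U_s}{U_s}=\mathcal C(\rho)\exp\!\left[-\frac{3(1+\rho)\,2^{L-3}}{3L-4}\right][1+O(\gamma)].
\ee}

The prefactor $\mathcal C$ is given in Eq.~\eqref{eq:C}. It lies between $3/(4e)$ and $3/4$, and tends to $3/(4e)$ for $\rho\to\infty$. The doubly exponential law resembles the super Efimov spectrum \cite{Nishida}. Here, however, the states have different orbital quantum numbers, and no tuning to a two-body threshold is needed.

The first member of the series is not shallow. Variational bounds for $L=3$ give
\be \label{eq:bounds}
\begin{aligned}
U&>3.6\,U_s &&\text{for sufficiently small }\rho,\\
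U-U_s&>0.15\,\eps &&\text{at }\rho=0.85 .
\end{aligned}
\ee

{\em Experimental scales.}
For $^{40}$K, $R_\mathrm{3D}\approx2.6$\,nm. The lattice of Ref.~\cite{Dale}, with recoil energy $E_R=h\times8.6$\,kHz and depth $80\,E_R$, has $\omega_\perp\approx2\pi\times154$\,kHz and $a_\perp\approx57$\,nm. Hence $\eps\approx h\times12$\,kHz. In a harmonic trap of this frequency, Eq.~\eqref{eq:bounds} puts the trimer more than about $1.8$\,kHz below the atom--dimer threshold at leading order.

The anharmonicity of a standing wave is of order $E_R$. It could be made small compared with $\eps$ by using a lattice period of a few micrometers, but it is not small in Ref.~\cite{Dale}. We therefore also add the first-order anharmonic level shifts to Eq.~\eqref{eq:H}, at arbitrary $E_R/\eps$. A dimer in its lowest CM orbital then still binds an atom in the second excited band whenever
\be \label{eq:lattice}
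U_s>\frac{2E_R}{1-e^{-2E_R/\eps}},
\ee
which is about $h\times23$\,kHz for the parameters above (SM, Sec.~D). This is an existence result, and the binding may be weak.

The theorems are exact statements about Eq.~\eqref{eq:H}. That Hamiltonian omits off-resonant orbitals, molecules oriented in the plane, and short-distance atom--molecule processes. Their two-body level shift is already contained in $U_s$. By power counting, their other effects become small compared with $\eps$ when $R_\mathrm{3D}$ and the van der Waals length are small compared with $a_\perp$, at fixed $N$, $L$, and $\rho$. In a real trap they will terminate each infinite series and allow decay by orbital or molecular relaxation. We have not calculated these lifetimes.

{\em Conclusion.}
The emergent $s$-wave dimer of Ref.~\cite{Dale} is the smallest member of a family of clusters with every atom number. At leading order their energies depend only on the two-body parameters $U_s$ and $\eps$. An orbitally active Fermi gas thus differs qualitatively from a spin-$\frac12$ gas once three atoms share three orbital quanta. The energies of the larger clusters, and the competition between clustering and orbital relaxation at finite density, remain open.

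\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}\textbf{\Large Supplemental Material}\end{center}

\noindent{\large\bf A. Zero-range limit and breakup thresholds}\medskip

This section collects the general properties of $H_N$ needed for Theorem 1. We use a fixed, arbitrary energy unit, and $c,C$ denote positive constants independent of $L$ and $\Lambda$.

{\em Removing the cutoff.}
We use the factorization of Ref.~\cite{Lampart}, which does not require antisymmetry. Let $A=\sum_{i<j}A_{ij}$, $R=(K+1)^{-1}$, and $G=-RA^\dagger$. Then
\be \label{eq:factor}
H_N+1=(1-G^\dagger)(K+1)(1-G)+J,\qquad J=\nu_\Lambda n_\mathrm{mol}-ARA^\dagger .
\ee
Dissociating a molecule raises $K$ by $k^2$. Since $\int d^2k\,(1+k^2)^{-3/2}<\infty$, the operator $(K+1)^{1/4}G$ converges in norm as $\Lambda\to\infty$. Also $G$ lowers $n_\mathrm{mol}$, so $(1-G)^{-1}$ is a finite sum of powers of $G$.

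There are two kinds of terms in $J$. If the same pair dissociates and re-forms, the term combines with $\nu_\Lambda$ into a function of $K$. This function is bounded by $C\ln(K+2)$ and converges locally uniformly to $-U_s+\eps\ln[(K+1)/U_s]$. If a different pair forms, the term is, at fixed conserved momenta, an integral operator in one 2D momentum with kernel bounded by $C/(1+p^2+q^2)$. Multiplication by $R^{1/4}$ on both sides makes this bound square integrable. Hence $R^{1/4}JR^{1/4}$ converges in norm.

It follows that for large $\mu$ we can write $H_N+\mu=(1-G^\dagger)\mathcal M(1-G)$, where $\frac12(K+1)\leq\mathcal M\leq C(K+1)$ and $R^{1/2}\mathcal MR^{1/2}$ converges in norm. So $H_N$ converges in the norm-resolvent sense to a self-adjoint operator that is bounded below and obeys
\be \label{eq:res}
(H_N+\mu)^{-1}\geq c\,(1-G)^{-1}R\,(1-G^\dagger)^{-1}.
\ee

{\em Discreteness below threshold.}
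Let $N\geq3$, and let $\Sigma$ be the minimum of $\sum_iE_{M_i}$ over divisions of $N$ into two or more parts. We show that the spectrum below $\Sigma$ is discrete. Norm-resolvent convergence makes both $E_M$ and the bottom of the essential spectrum converge, so it suffices to work at finite $\Lambda$, where $A$ is bounded. We follow the Weinberg--van Winter method \cite{RS}.

For a partition $a$ of the labels into $|a|\geq2$ groups, let $H_a$ contain only the couplings within groups. A molecule that straddles two groups is then inert, and has energy at least $\nu_\Lambda>E_2$. Thus $(H_a-E)^{-1}$, applied to antisymmetric states, is analytic for $E\notin[\Sigma,\infty)$. The coefficients $c_a=(-1)^{|a|}(|a|-1)!$ sum to one over all $a$ that are coarser than or equal to any given such partition. Therefore
\be \label{eq:WvW}
(H_N-E)\sum_ac_a(H_a-E)^{-1}=1+I(E),\qquad I(E)=\sum_ac_a(H_N-H_a)(H_a-E)^{-1}.
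\ee
By the same sum rule, the Born series of $I(E)$ at large negative $E$ contains only terms whose pairs connect all $N$ atoms.

Each such term is compact. To see this, write $\Gamma(O)F(z)=F(Oz)$ for a matrix $O$ acting on the space $\sum_iz_i=0$. The operator $\Gamma(O)$ is Hilbert--Schmidt if $\|O\|<1$. For a pair $l=(ij)$, define the unit vector $u_l$ by $u_l\cdot z=(z_i-z_j)/\sqrt2$. Then
\be
P_l=\oint_{|\tau|=1/2}\frac{d\tau}{2\pi i\,\tau^2}\,\Gamma\big(O_l(\tau)\big),\qquad
O_l(\tau)=1-(1-\tau)u_lu_l^T .
\ee
A vector keeps its length under a product of matrices $O_l$ only if it is orthogonal to all the $u_l$ involved. For a connected set of pairs no such vector exists, so the orbital factor of the term is Hilbert--Schmidt.

For the in-plane factor, represent a molecule by a pair in the normalized relative state proportional to $e^{-k^2/\Lambda^2}$. Each coupling is then proportional to a Gaussian projector, which is $\Gamma(O_l(0))$ for each in-plane direction in a suitable oscillator basis. A connected product of these is Hilbert--Schmidt by the same argument. The couplings have nonnegative momentum-space kernels, so inserting bounded free propagators preserves this property.

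Hence $I(E)$ is compact for large negative $E$, and by analyticity for all $E<\Sigma$. Equation~\eqref{eq:WvW} then excludes such $E$ from the essential spectrum.

{\em Two properties of bound states.}
First, a discrete eigenstate $\Phi$ decays exponentially in the in-plane relative coordinates. Boosts of individual atoms commute with the zero-range coupling and change $K$ by terms at most linear in the momenta. These terms are form bounded, because Eq.~\eqref{eq:factor} puts the form domain inside the domain of $K^{1/4}$. The Combes--Thomas argument \cite{CT} therefore applies.

Second, $\Phi$ has a nonzero molecule-free component. Otherwise, let $\Phi'$ be its nonzero part with the fewest molecules. Since $J$ conserves $n_\mathrm{mol}$, the Schr\"odinger equation with one molecule fewer reads $A^\dagger\Phi'=0$. In each component this is a sum of amplitudes multiplying delta functions $\delta^2(\bm r_i-\bm r_j)$ of distinct pairs. Every amplitude must vanish, a contradiction.

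\bigskip\noindent{\large\bf B. Binding of $N$ atoms}\medskip

Assume that $E_M<\Sigma_M$ for $2\leq M<N$, which is true for $M=2$. Then the threshold $\Sigma$ of Sec.~A equals $\Sigma_N$, and each $E_M$ is a discrete eigenvalue. Choose $M$ with $E_M+E_{N-M}=\Sigma_N$. Let $\Phi_X$ and $\Phi_Y$ be ground states of the atoms $X=\{1,\ldots,M\}$ and $Y=\{M+1,\ldots,N\}$, with $\Phi=1$ for a single atom. We choose them with definite numbers of quanta, so that they are polynomials in the differences of the $z_i$ within each cluster.

The relative orbital mode of the clusters is $e\cdot z$, where the unit vector $e$ has components $1/(M\sqrt s)$ on $X$ and $-1/[(N-M)\sqrt s]$ on $Y$. Here $s=1/M+1/(N-M)\leq3/2$. For an oscillator state $\phi$, and with $\mathcal A=\sum_\pi\mathrm{sgn}(\pi)\,\pi$, define
\be
\psi=\Phi_X\Phi_Y\,\phi(e\cdot z),\qquad
\Xi=\mathcal A\sum_{i\in X,\,j\in Y}A_{ij}\psi=M(N-M)\,\mathcal A\,A_{1N}\psi .
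\ee
The function $\psi$ is independent of the in-plane separation $\bm r$ of the clusters. The function $A_{1N}\psi$ is normalizable and decays exponentially, because the condition $\bm r_1=\bm r_N$ fixes $\bm r$. We can therefore define, with $\mu\geq-\Sigma_N$ as in Eq.~\eqref{eq:res},
\be
W=\langle\mathcal A\psi|\Xi\rangle,\qquad S=\langle\Xi|(H_N+\mu)^{-1}|\Xi\rangle .
\ee

{\em Step 1: $W<S$ implies binding.}
Let $\chi_b(r)$ be a fixed smooth function of $\ln r/\ln b$ that falls from 1 at $r\leq b$ to 0 at $r\geq b^2$. Set $\Psi_b=\mathcal A\chi_b\psi$. No molecule in $\psi$ straddles $X$ and $Y$, so
\be \label{eq:action}
(H_N-\Sigma_N)\Psi_b=\mathcal A\Big[-\frac s2(\nabla^2\chi_b)\,\psi+\sum_{i\in X,\,j\in Y}A_{ij}\chi_b\psi\Big].
\ee
To justify this in the zero-range limit, replace $\Phi_X$ at finite $\Lambda$ by $(E_M+\mu)(H_M+\mu)^{-1}\Phi_X$, and likewise $\Phi_Y$. Then let $\Lambda\to\infty$. The last term converges because $\chi_b$ has an integrable Fourier transform.

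As $b\to\infty$, the right side of Eq.~\eqref{eq:action} tends to $\Xi$ in norm. Consider its overlap with $\Psi_b$. In the kinetic term, permutations that preserve the division $\{X,Y\}$ contribute $O(\int d^2r\,|\nabla\chi_b|^2)=O(1/\ln b)$. For all other permutations $|\psi|\,|\pi\psi|$ is integrable by exponential decay, and they contribute $O(\sup|\nabla^2\chi_b|)$. The remaining term tends to $W$ by dominated convergence.

For the trial state $\Psi_b-(H_N+\mu)^{-1}\Xi$, the expectation of $H_N-\Sigma_N$ therefore tends to
\be
W-2S+\langle\Xi|(H_N-\Sigma_N)(H_N+\mu)^{-2}|\Xi\rangle\leq W-S .
\ee
If $\phi$ is a number state $|n\rangle$, the trial state has a definite $L$, which is different for each $n$. By Sec.~A, $W_n<S_n$ then gives a bound state below $\Sigma_N$ in that sector.

{\em Step 2: exchange.}
Now take $\phi=\exp(\alpha\,e\cdot z)$ with $\alpha>0$. For fixed polynomials $p,q$ and real vectors $a,a'$, the oscillator scalar product obeys
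\be \label{eq:overlap}
\langle p\,e^{\alpha a\cdot z}|q\,e^{\alpha a'\cdot z}\rangle=(\text{polynomial in }\alpha)\times e^{\alpha^2a\cdot a'} .
\ee
Put $u=u_{1N}$, $\xi=u\cdot z$, and $v=e-(e\cdot u)u$. Then $e\cdot u=\sqrt{s/2}$ and $|v|^2=1-s/2$. The projector $P_{1N}$ keeps the term linear in $\xi$, so for any polynomial $F$
\be \label{eq:proj}
P_{1N}\,F\exp(\alpha\,e\cdot z)=\xi\,\Big[\alpha\sqrt{s/2}\,F+\partial_\xi F\Big]_{\xi=0}\exp(\alpha\,v\cdot z).
\ee

The quantity $W$ is a finite sum of terms proportional to $\langle\pi\psi|A_{1N}\psi\rangle$. The ket contains the molecule $(1N)$. The term therefore vanishes unless atoms 1 and $N$ lie in the same permuted cluster. In that case $\pi e\perp u$, and $\pi$ moves some number $k\geq1$ of atoms from $X$ to $Y$. Since $|e-\pi e|^2=2ks$, we get $\pi e\cdot v=\pi e\cdot e=1-ks$. Equation~\eqref{eq:overlap} gives the first bound in Eq.~\eqref{eq:WS}.

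{\em Step 3: association.}
The state $\Xi$ has no molecule-free component, and $G^\dagger$ adds a molecule. So $(1-G^\dagger)^{-1}\Xi$ and $\Xi$ have the same component $\Xi_0$ in which $(1N)$ is the only molecule. Equation~\eqref{eq:res} gives
\be \label{eq:Slower}
S\geq c\,\langle\Xi_0|R|\Xi_0\rangle
=c'\sum_{\pi\{1,N\}=\{1,N\}}\mathrm{sgn}(\pi)\,\langle\eta|R|\pi\eta\rangle ,
\ee
where $c'>0$ and $\eta$ is $A_{1N}$ applied to the molecule-free part of $\psi$.

In this sum, $\pi v=v$ holds exactly when $\pi$ preserves $X\setminus\{1\}$ and $Y\setminus\{N\}$. For these permutations $\mathrm{sgn}(\pi)\,\pi\eta=\eta$, because $\Phi_X$ and $\Phi_Y$ are antisymmetric and $\eta$ is odd in $\xi$. Each of them contributes $\langle\eta|R|\eta\rangle=p(\alpha)\,e^{|v|^2\alpha^2}$, with $p$ a nonnegative polynomial. Every other permutation has $v\cdot\pi v<|v|^2$ and contributes a smaller exponential.

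It remains to show that $p\not\equiv0$. Let $F_X,F_Y$ be the molecule-free components of the clusters, which are nonzero by Sec.~A. In momentum space, $\eta$ is proportional to Eq.~\eqref{eq:proj} with $F=F_XF_Y$, as a function of the independent momenta $\bm p_2,\ldots,\bm p_{N-1}$. If $p\equiv0$, then $F_XF_Y$ vanishes at $z_1=z_N$. But $F_X$ is unchanged by a common shift of all $z_i$ with $i\in X$, so the condition $z_1=z_N$ is no restriction. Then $F_XF_Y\equiv0$, a contradiction. This proves the second bound in Eq.~\eqref{eq:WS}.

{\em Step 4: infinitely many sectors.}
Conservation of $L$ gives, for the coherent state,
\be
S-W=\sum_{n\geq0}\frac{\alpha^{2n}}{n!}\,(S_n-W_n).
\ee
Since $1-s/2\geq1/4$, the left side grows faster than any polynomial in $\alpha$. Hence $S_n>W_n$ for infinitely many $n$. Step 1 now proves Theorem 1 for this $N$. In particular $E_N<\Sigma_N$, which closes the induction.

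\bigskip\noindent{\large\bf C. Trimer counting and energies}\medskip

For $L=0$ there is no interaction. For $L\geq1$, the three-atom block $K+U$ that was eliminated is positive. The number of states below $-U$ therefore equals the number of negative directions of the quadratic form given by the left side minus the right side of Eq.~\eqref{eq:STM}.

Let $x=p^2/U$, $y=q^2/U$, $t=x/(1+x)$, and $\sigma=U/\eps$. In the partial wave $m$ the form is $D-(-1)^m\lambda_Lk_m$ on $L^2(dx)$, where
\be
D=d+D_0+\tfrac34\sigma x,\qquad d=\ln\frac{U}{U_s}+\frac{U-U_s}{\eps},\qquad
D_0=\ln\big(1+\tfrac34x\big)=\sum_{n\geq1}\frac{1-4^{-n}}{n}\,t^n .
\ee
For $U\geq U_s$ we have $D\geq(1+\rho)D_0$ and $D_0\geq3t/4$. With $a=1+x+y$ and $w=xy/a^2\leq1/4$, the kernels are
\be
k_m(x,y)=\int_0^\infty d\tau\,e^{-\tau a}I_m(\tau\sqrt{xy})
=\frac{1}{a\sqrt{1-w}}\left(\frac{\sqrt w}{1+\sqrt{1-w}}\right)^{|m|}.
\ee
The power series of the Bessel function $I_m$ shows that $k_m$ is a positive operator. Binding thus requires $(-1)^m\lambda_L>0$. By convexity,
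\be \label{eq:kappa}
\tfrac12w\leq(1-w)^{-1/2}-1\leq\kappa w,\qquad\kappa=0.62 .
\ee
We repeatedly use the Schur test: if a symmetric kernel $k\geq0$ obeys $k\varphi\leq V\varphi$ pointwise for a function $\varphi>0$, then $k\leq V$ as a quadratic form.

{\em Nonzero angular momentum.}
Equation~\eqref{eq:kappa} gives $k_1\leq\kappa\sqrt{xy}/a^2$ pointwise. The test with $\varphi=x^{-1/2}$ yields $k_1\leq\kappa t\leq0.83\,D_0$. For $|m|\geq2$ the pointwise bound $k_m\leq(2-\sqrt3)k_1$ yields $k_m\leq0.23\,D_0$. Since $-1\leq\lambda_L\leq5/4$, no state with $m\neq0$ is bound. Only $m=0$ with odd $L\geq3$ remains.

{\em The $s$-wave kernel.}
The substitution $f=(1-t)F(t)$ maps $L^2(dx)$ unitarily onto $L^2(0,1)$. It turns $k_0$ into $1+h(t,t')$, where
\be \label{eq:h}
h=\frac{tt'}{1-tt'}+h_*,\qquad \tfrac12j\leq h_*\leq\kappa j\ \text{ pointwise},\qquad
j=\frac{tt'(1-t)(1-t')}{(1-tt')^3}.
\ee
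The kernel $1+h$ is positive semidefinite and equals 1 at $t'=0$, so $h$ is positive semidefinite too. Expanding in $t$ gives
\be \label{eq:rows}
\int_0^1\frac{tt'\,dt'}{1-tt'}=\sum_{n\geq1}\frac{t^n}{n+1},\qquad
\int_0^1j\,dt'=\sum_{n\geq1}\frac{t^n}{(n+1)(n+2)}\leq\tfrac29D_0 .
\ee
Furthermore,
\be
\frac{n}{n+1}+\frac{n}{(n+1)(n+2)}=1-\frac{2}{(n+1)(n+2)}\leq1-4^{-n}.
\ee
The Schur test with $\varphi=1$ therefore gives $0\leq h\leq D_0$ as forms.

{\em Existence and uniqueness.}
Let $F_\epsilon=1/(t\,|\ln\epsilon|)$ for $\epsilon^2<t<\epsilon$, and zero elsewhere. Then $\int F_\epsilon\,dt=1$, while $\int DF_\epsilon^2\,dt=O(1/|\ln\epsilon|)$ at $U=U_s$. The form on $F_\epsilon$ tends to $-\lambda_L<0$ as $\epsilon\to0$. For a fixed small $\epsilon$ it stays negative when $U$ is slightly larger than $U_s$. Hence a trimer exists for every odd $L\geq3$.

If $\lambda_L\leq1+\rho$, then $D-\lambda_Lh\geq0$. The constant kernel has rank one, so there is exactly one trimer. This covers all odd $L\geq5$, and $L=3$ with $\rho\geq1/4$.

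{\em The second trimer at $L=3$.}
Consider $Q_\rho=D_0+\frac34\rho x-\frac54h$, which increases with $\rho$. If $Q_\rho\geq0$, the argument just given shows that there is only one trimer. Otherwise $Q_\rho$ is negative on some $F_1$, which we may take bounded and supported away from $t=0,1$. At $U=U_s$, the full form on $a_1F_1+a_2F_\epsilon$ tends to
\be
|a_1|^2\langle F_1|Q_\rho|F_1\rangle-\tfrac54\Big|a_2+a_1\int F_1\,dt\Big|^2 ,
\ee
which is negative definite. There are then at least two trimers. Equations~\eqref{eq:h} and \eqref{eq:rows} give
\be \label{eq:ints}
\iint h\,dt\,dt'\geq\sum_{n\geq1}\left[\frac1{(n+1)^2}+\frac{1}{2(n+1)^2(n+2)}\right]=\frac{\pi^2-7}{4},\qquad
\int D_0\,dt=3\ln\frac43 .
\ee
Since $\frac5{16}(\pi^2-7)>0.896$ and $3\ln\frac43<0.864$, the form $Q_0$ is negative on $F=1$. Truncating this function near $t=1$ extends the conclusion to small $\rho>0$. Thus $Q_\rho$ has a negative direction exactly for $\rho<\rho_c$, with $0<\rho_c\leq1/4$.

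{\em No third trimer.}
Write $1+h=1+tt'+h_1+h_*$, where $h_1=\sum_{n\geq2}(tt')^n$. The first two terms have rank two, so it suffices to show $h_1+h_*\leq\frac45D_0$.

Let $\ell=-\ln(1-t)$, $\varphi=\ell/t$, and $\beta_n=\sum_{i=1}^n1/i$. Then
\be
h_1\varphi=\sum_{n\geq2}\frac{\beta_n}{n}\,t^n,\qquad
\frac{\ell^2}{t}=\sum_{n\geq1}\frac{2\beta_n}{n+1}\,t^n,\qquad
D_0\geq\ell-t\ln\tfrac43 .
\ee
Using $0.66\ln\frac43<0.19$, we obtain
\be
0.66\,D_0\varphi-h_1\varphi\geq0.47\,t+\sum_{n\geq2}b_nt^n,\qquad
b_n=\frac1n\left[\beta_n\Big(\frac{1.32\,n}{n+1}-1\Big)-0.19\right].
\ee
The bracket is positive at $n=5$ and increases from there on. The negative coefficients are $b_2=-0.185$, $b_3>-0.070$, and $b_4>-0.019$, and the term $0.47\,t$ outweighs them. Hence $h_1\leq0.66\,D_0$. Equation~\eqref{eq:rows} gives $h_*\leq\frac29\kappa D_0\leq0.138\,D_0$. The sum is below $\frac45D_0$, as required.

{\em Weakly bound trimers.}
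Let $\gamma<1/2$, and note that $\lambda_Lh\leq\gamma D$. The bound-state condition is $1/\lambda_L=\langle1|(D-\lambda_Lh)^{-1}|1\rangle$. Expanding in $h$ gives
\be
0\leq\frac1{\lambda_L}-\int_0^1\frac{dt}{D}
\leq\frac{\lambda_L}{1-\gamma}\,\langle D^{-1}|h|D^{-1}\rangle
\leq\frac{32\,\lambda_L}{9(1+\rho)^2}\iint\frac{h}{tt'}\,dt\,dt' .
\ee
The last integral is at most $\pi^2/6+\kappa/2$. Thus $1/\gamma=(1+\rho)\int dt/D+O(\gamma)$, uniformly in $\rho$.

Put $\delta=U/U_s-1$. Since $D\geq(1+\rho)\ln(1+\delta)$, this relation forces $\delta\to0$ as $\gamma\to0$. Then $D/(1+\rho)=(\delta+D_\rho)[1+O(\delta)]$, where $D_\rho=(D_0+\frac34\rho x)/(1+\rho)$ lies between $\frac34t$ and $\frac34x$. It follows that
\be \label{eq:C}
\frac1\gamma=\frac43\ln\frac{\mathcal C(\rho)}{\delta}+O(\gamma)+O(\delta\ln\delta),\qquad
\mathcal C(\rho)=\frac34\exp\int_0^1dt\left(\frac{3}{4D_\rho}-\frac1t\right).
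\ee
Solving for $\delta$ gives Eq.~\eqref{eq:tower}. The integrand in $\mathcal C$ lies between $-1$ and $0$, and tends to $-1$ as $\rho\to\infty$. This completes the proof of Theorem 2.

{\em Bounds for the lowest trimer.}
For $\rho\to0$ at fixed $U/U_s$, take $F=1$, truncated near $t=1$. By Eq.~\eqref{eq:ints} the form is negative if
$\ln(U/U_s)<\frac5{16}(\pi^2-3)-3\ln\frac43=1.283\ldots$, and this number exceeds $\ln3.6$.

For the second bound take $F=1/D$, on which the form is negative if $\int dt/D>4/5$. At $U=\eps$ and $U_s=0.85\,\eps$ we have $d=0.3125\ldots$ and $D\leq d+\frac32x$. With $r=2d/3$,
\be
\int_0^1\frac{dt}{D}\geq\frac23\left[\frac{\ln(1/r)}{(1-r)^2}-\frac1{1-r}\right]>0.82 .
\ee
This proves Eq.~\eqref{eq:bounds}.

\bigskip\noindent{\large\bf D. Anharmonic confinement}\medskip

In a deep standing wave, the first-order shift of atomic orbital $n$ is $-E_R\,n(n+1)/2$, up to a constant \cite{Dale}. A molecule with twice the mass and twice the polarizability has the shift $-E_R\,n'(n'+1)/4$ in orbital $n'$. We add these shifts to Eq.~\eqref{eq:H}, restore the orbital CM, and neglect tunneling. The total number of quanta is still conserved, and we take it to be three. Now $U_s$ denotes the binding energy of the $n'=0$ dimer.

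There are three molecule--atom channels, $(n',n)=(0,2)$, $(1,1)$, and $(2,0)$. Expanding $(z_1-z_2)(z_1+z_2)^{n'}$ shows which atomic orbitals each molecule couples to. For $n'=0$ they are $\{0,1\}$, and for $n'=1$ they are $\{0,2\}$. For $n'=2$ they are $\{0,3\}$ with weight $3/4$ and $\{1,2\}$ with weight $1/4$.

Measure energy from the three-atom threshold $\{0,1,2\}$, so that $\{0,0,3\}$ lies at $-2E_R$. At $U=U_s>2E_R$ and $p=0$, the bracket in Eq.~\eqref{eq:STM} takes the values
\be
0,\qquad\frac{3E_R}{2\eps},\qquad\frac{3E_R}{2\eps}+\frac34\ln\Big(1-\frac{2E_R}{U_s}\Big)
\ee
in the three channels. Condition~\eqref{eq:lattice} makes the last value positive. The lowest threshold is then $-U_s$, in channel $(0,2)$. The spectrum below it is discrete, because the exchange kernels become Hilbert--Schmidt after division by the square roots of the brackets.

Exchange within channel $(0,2)$ vanishes, since an atom in orbital 2 cannot enter a molecule made from orbitals $\{0,1\}$. Exchange between $(0,2)$ and $(1,1)$ does not vanish: the two cyclic overlaps are equal and have magnitude $1/2$.

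Take $F_\epsilon$ from Sec.~C in channel $(0,2)$, and a fixed bounded $F$, supported away from $t=1$ and with $\int F\,dt=1$, in channel $(1,1)$. At $U=U_s$ and as $\epsilon\to0$, the first diagonal element of the resulting $2\times2$ form tends to zero, while the off-diagonal element tends to magnitude one. The determinant is therefore negative for small $\epsilon$, and remains so for $U$ slightly above $U_s$. Hence a trimer lies below the lowest threshold.

\end{document}
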